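\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\hd}{dh}
\DeclareMathOperator{\Ker}{Ker}

\title{The global dimension theorem for $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helemskii's global dimension theorem says that a commutative Banach algebra with infinite spectrum has global homological dimension at least two. We prove that the same bound holds for every infinite-dimensional $C^*$-algebra. Consequently, a $C^*$-algebra whose second Hochschild cohomology group vanishes for all Banach bimodules is finite-dimensional.

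The result comes from a criterion that also applies to the algebras of operators on $\ell_p$ and $L_p$, where $1<p<\infty$. The module witnessing the bound is built on a large almost disjoint family.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Algebras of global dimension one are abundant in pure algebra. In analysis this value is often forbidden. Helemskii's \emph{global dimension theorem} (\cite{H72}, \cite[Chapter~V]{H89}) asserts that $\dg A\geq 2$ for every commutative Banach algebra $A$ with infinite spectrum. In particular such an algebra has a Banach bimodule $V$ with $\mc H^2(A,V)\neq0$. It is a long-standing problem of the theory whether the same holds for every infinite-dimensional $C^*$-algebra; see \cite{H89,H94,Ar} for background.

Several cases are known. Selivanov \cite{Se} treated semisimple biprojective algebras with the approximation property, and Lykova \cite{Ly} treated CCR algebras. The closest earlier work is that of Aristov \cite{Ar}. He proved the bound for separable $C^*$-algebras having a non-unital closed ideal of finite codimension, and hence for separable non-unital algebras and for infinite-dimensional separable GCR algebras. For algebras of operators, Laustsen and Skillicorn \cite{LS} answered a question of Helemskii by showing that $\mc B(E)$ has bidimension at least two when $E$ is Read's space. None of these results applies to $\mc B(\ell_2)$, or to an infinite-dimensional unital simple $C^*$-algebra such as a UHF algebra, a Cuntz algebra, a $\mathrm{II}_1$ factor or the Calkin algebra. We know of no other result that does.

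This paper solves the problem for all $C^*$-algebras. We first prove a criterion which needs no involution.

\begin{Thm}\label{main}
Let $A$ be a Banach algebra, and let $E$ be a Banach left $A$-module which is superreflexive and has the uniform approximation property. Suppose that there are bounded sequences $(a_n)$ in $A$, $(\xi_n)$ in $E$ and $(f_n)$ in $E^*$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $a_na_m=0$ whenever $n\neq m$;
\item the finite sums $\sum_{n\in F}\pm a_n$, where $F\subseteq\N$, form a bounded set;
\item $a_n\cdot\xi_n=\xi_n$, $f_n\cdot a_n=f_n$ and $\langle\xi_n,f_n\rangle=1$ for every $n$.
\end{enumerate}
Then $\dg A\geq2$.
\end{Thm}

The solution of the problem is the first case of the next theorem.

\begin{Thm}\label{cstar}
Let $A$ be one of the following:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item an infinite-dimensional $C^*$-algebra; or
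\item $\mc B(E)$, where $E$ is an infinite-dimensional superreflexive Banach space with an unconditional basis and the uniform approximation property.
\end{enumerate}
Then $\db A\geq\dg A\geq2$. In particular, $\mc H^2(A,V)\neq0$ for some Banach $A$-bimodule $V$.
\end{Thm}

Finite-dimensional $C^*$-algebras have bidimension zero. Thus no $C^*$-algebra has global dimension or bidimension equal to one. The bound is sharp, because $\dg c_0=\db c_0=2$ (see \cite{H89}). An example of a familiar kind shows that self-adjointness cannot be omitted from case~(1).

\begin{Prop}\label{example}
There is an infinite-dimensional closed subalgebra $A$ of $\mc B(\ell_2)$ with $\dg A=1$.
\end{Prop}

Our method starts from an idea of Horv\'ath and Tarcsay \cite[Lemma~3.3 and Proposition~3.8]{HT}. They split off the part of a representation of $\mc B(X)$ that vanishes on the compact operators. They then show that this singular part is zero: an almost disjoint family supplies more almost orthogonal copies of $X$ than a separable space can accommodate. A counting argument of this type also appears in Whitley's proof \cite{Wh} that $c_0$ is not complemented in $\ell_\infty$.

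We apply this idea to a splitting of a free resolution in place of a representation. The almost disjoint family is put into the module, and its cardinality is adapted to the density of the algebra. The singular part of the splitting then vanishes along some member of the family (Proposition~\ref{branch}). This takes over the role of Phillips's lemma in Helemskii's proof. The final contradiction comes from a triangular matrix, as it does in the commutative case. To produce that matrix without characters or complemented ideals, we move vectors into and out of an ultrapower.

Section~2 fixes terminology and records the results that we quote. The auxiliary tools are in Section~3, and the three statements above are proved in Section~4.

\section{Preliminaries}

All spaces and algebras are complex, and $\N=\{1,2,\ldots\}$.

\subsection{Cardinals and trees}

Given an infinite cardinal $\lambda$, let $\kappa$ be the supremum of $\lambda^+,\lambda^{++},\ldots$. Then $\kappa>\lambda$ and $\kappa$ has countable cofinality, so $\kappa^{\aleph_0}>\kappa$ by K\H onig's theorem.

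Let $\Gamma$ be the set of non-empty finite sequences of elements of $\kappa$. It has cardinality $\kappa$. We write $|t|$ for the length of $t\in\Gamma$. A \emph{branch} is an element $\alpha\in\kappa^{\N}$, and $\alpha|m\in\Gamma$ is its initial segment of length $m$. The sets $\{\alpha|m: m\in\N\}$ form an almost disjoint family: any two of them have finite intersection.

\subsection{Background material on Banach spaces}

We write $\langle y,g\rangle$ for the value of $g\in Y^*$ at $y\in Y$, and $\pt$ for the projective tensor product. Each $w\in Y_1\pt Y_2\pt Y_3$ is a sum $\sum_l u_l\otimes v_l\otimes z_l$ with $\sum_l\|u_l\|\|v_l\|\|z_l\|<\|w\|+1$. All series of elementary tensors below converge absolutely in this sense.

Throughout, $\U$ is a fixed free ultrafilter on $\N$. The ultrapower of $Y$ is $Y_\U$, and $(y_k)_\U$ is the class of a bounded sequence $(y_k)$. We use the following standard facts.

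\begin{enumerate}[label=(U\arabic*)]
\item If $E$ is superreflexive, then $E_\U$ is superreflexive, and $(E_\U)^*=(E^*)_\U$ under the pairing $\langle (y_k)_\U,(g_k)_\U\rangle=\lim_{k\to\U}\langle y_k,g_k\rangle$ \cite[Sections~6 and~7]{He}.
\item If $Z$ is superreflexive, then so is $\ell_2(Z)$. Indeed, $Z$ has an equivalent uniformly convex norm by Enflo's theorem, and $\ell_2(Z)$ is then uniformly convex by Day's theorem.
\item If $E$ has the uniform approximation property, then $E_\U$ has the bounded approximation property \cite[Section~9]{He}. A reflexive space with the approximation property has the metric approximation property, and so does its dual \cite[Chapters~4 and~5]{Ry}.
\end{enumerate}

So if $E$ is as in Theorem~\ref{main}, then $E_\U$ and $(E^*)_\U$ both have the metric approximation property. When $E$ is a Hilbert space, which is all that is needed for $C^*$-algebras, these facts are elementary.

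\subsection{Modules and homological dimension}

We follow \cite[Chapter~III]{H89}. Let $A_+$ be the Banach algebra obtained by adjoining a unit $1$ to $A$, and let $X$ be a Banach left $A$-module. The dual is a right module via $\langle x,g\cdot a\rangle=\langle a\cdot x,g\rangle$. On a tensor product $A_+\pt Y$ the algebra always acts on the first factor. Define
\[
\pi_X\colon A_+\pt X\to X;\quad b\otimes x\mapsto b\cdot x,
\]
and let $\mu\colon A_+\pt A_+\to A_+$ be the product map.

The module $X$ is \emph{projective} if $\pi_X$ has a right inverse which is a bounded module map. A complex of modules is \emph{admissible} if it splits as a complex of Banach spaces. The \emph{homological dimension} $\hd X$ is the least length of an admissible projective resolution of $X$. We have $\hd X\leq1$ if and only if $\Ker(\pi_X)$ is projective.

The \emph{global dimension} $\dg A$ is the supremum of $\hd X$ over all Banach left $A$-modules. The \emph{bidimension} $\db A$ is the least $n\geq0$ such that the continuous Hochschild cohomology group $\mc H^{n+1}(A,V)$ vanishes for every Banach $A$-bimodule $V$, or $\infty$ if there is none. The groups of higher degree then vanish too. One always has $\dg A\leq\db A$.

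\section{Some auxiliary results}

We begin by expressing the inequality $\hd X\leq1$ in the form in which it will be used.

\begin{Lem}\label{splitting}
Let $X$ be a Banach left $A$-module with $\hd X\leq1$. There is a bounded bilinear map $D\colon A\times X\to A_+\pt A_+\pt X$ such that, for all $a,b\in A$ and $x\in X$,
\begin{align}
D(ab,x)&=a\cdot D(b,x)+D(a,b\cdot x),\label{D1}\\
(\id\otimes\pi_X)D(a,x)&=0,\label{D2}\\
(\mu\otimes\id)D(a,x)&=a\otimes x-1\otimes a\cdot x.\label{D3}
\end{align}
\end{Lem}

\begin{proof}
Let $K=\Ker(\pi_X)$, and let $\iota\colon K\to A_+\pt X$ be the inclusion. Choose a bounded module map $\rho\colon K\to A_+\pt K$ with $\pi_K\rho=\id$. The elements $d(a,x)=a\otimes x-1\otimes a\cdot x$ lie in $K$ and satisfy $d(ab,x)=a\cdot d(b,x)+d(a,b\cdot x)$. Put
\[
D(a,x)=(\id\otimes\iota)\rho(d(a,x)).
\]
Then \eqref{D1} holds because $(\id\otimes\iota)\rho$ is a module map. Equation \eqref{D2} follows from $\pi_X\iota=0$, and \eqref{D3} from $(\mu\otimes\id)(\id\otimes\iota)=\iota\pi_K$.
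\end{proof}

Next we construct the module. Let $E$ be a Banach left $A$-module, and let $(\xi_m)$ be a sequence in $E$ with $M=\sup_m\|\xi_m\|<\infty$. Put
\[
W=A_+\pt A_+\pt E.
\]
Choose an infinite cardinal $\lambda$ which is at least the density of $W$, and let $\kappa$ and $\Gamma$ be as in Section~2.1. Define
\begin{equation}\label{module}
X=\{x\colon\Gamma\to E \;:\; x\text{ is bounded and has countable support}\}.
\end{equation}
With the supremum norm and the pointwise action, $X$ is a Banach left $A$-module.

For $t\in\Gamma$, let $e_t\in X$ take the value $\xi_{|t|}$ at $t$ and vanish elsewhere. For a branch $\alpha$, let $x_\alpha\in X$ take the value $\xi_m$ at $\alpha|m$ for each $m$, and vanish elsewhere. Evaluation at $t$ induces a contraction
\[
P_t\colon A_+\pt A_+\pt X\to W;\quad u\otimes v\otimes x\mapsto u\otimes v\otimes x(t).
\]
For each fixed $w$, we have $P_tw=0$ for all but countably many $t$. This is seen by expanding $w$ as a series of elementary tensors.

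A functional on $X$ can have a singular part along only countably many branches, in the following sense.

\begin{Lem}\label{singular}
Let $g\in X^*$. Then $\sum_{t\in\Gamma}|\langle e_t,g\rangle|<\infty$, and
\begin{equation}\label{normal}
\langle x_\alpha,g\rangle=\sum_{k=1}^\infty\langle e_{\alpha|k},g\rangle
\end{equation}
for all but countably many branches $\alpha$.
\end{Lem}

\begin{proof}
Suppose that $y_1,\ldots,y_r\in X$ have disjoint supports and norms at most $M$. Then $\|\sum_i\theta_iy_i\|\leq M$ whenever $|\theta_i|=1$, and so
\begin{equation}\label{disjoint}
\sum_{i=1}^r|\langle y_i,g\rangle|\leq M\|g\|.
\end{equation}
Taking the $y_i$ among the vectors $e_t$ gives the first assertion.

Let $\sigma(\alpha)$ be the difference of the two sides of \eqref{normal}. Thus
\[
\sigma(\alpha)=\lim_{k\to\infty}\langle x_\alpha^k,g\rangle,\qquad\text{where }x_\alpha^k=x_\alpha-\sum_{m\leq k}e_{\alpha|m}.
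\]
If $\alpha_1,\ldots,\alpha_r$ are distinct branches, then $x_{\alpha_1}^k,\ldots,x_{\alpha_r}^k$ have disjoint supports for all large $k$. Hence $\sum_i|\sigma(\alpha_i)|\leq M\|g\|$ by \eqref{disjoint}. It follows that $\sigma$ has countable support.
\end{proof}

There are more branches than the functionals needed to test a sequence of operators. This yields a branch along which all these operators act diagonally.

\begin{Prop}\label{branch}
Let $R_n\colon X\to A_+\pt A_+\pt X$, where $n\in\N$, be bounded linear operators. There is a branch $\alpha$ such that
\[
P_{\alpha|m}R_nx_\alpha=P_{\alpha|m}R_ne_{\alpha|m}\qquad(\text{for all }n,m\in\N).
\]
\end{Prop}

\begin{proof}
Choose $\Phi\subseteq W^*$ of cardinality at most $\lambda$ which separates the points of $W$. For $s\in\Gamma$ put
\[
\mc G_s=\{\varphi\circ P_s\circ R_n:\varphi\in\Phi,\ n\in\N\}\subseteq X^*.
\]
Each $\mc G_s$ has at most $\lambda$ elements, so $\mc G=\bigcup_s\mc G_s$ has at most $\kappa$. By Lemma~\ref{singular}, there are at most $\kappa$ branches for which \eqref{normal} fails for some $g\in\mc G$.

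For $s\in\Gamma$, let $B(s)$ consist of the nodes $t\in\Gamma$ for which at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\langle e_t,g\rangle\neq0$ for some $g\in\mc G_s$;
\item $P_tR_ne_s\neq0$ for some $n\in\N$.
\end{enumerate}
By Lemma~\ref{singular}, at most $\lambda$ nodes satisfy (a). Only countably many satisfy (b). Hence $B(s)$ has at most $\lambda$ elements.

Consider the branches $\alpha$ such that
\begin{equation}\label{avoid}
\alpha|k\notin B(\alpha|m)\qquad\text{whenever }m<k.
\end{equation}
When such a branch is built term by term, at most $\lambda$ of the $\kappa$ possible values are excluded at each step. So there are $\kappa^{\aleph_0}>\kappa$ of these branches. We may therefore choose one, $\alpha$, which also satisfies \eqref{normal} for all $g\in\mc G$.

Fix $m\in\N$ and $g\in\mc G_{\alpha|m}$. If $k>m$, then $\alpha|k\notin B(\alpha|m)$, so $\langle e_{\alpha|k},g\rangle=0$ by (a). If $k<m$, then $\alpha|m\notin B(\alpha|k)$, so $P_{\alpha|m}R_ne_{\alpha|k}=0$ for every $n$ by (b), and again $\langle e_{\alpha|k},g\rangle=0$. Thus \eqref{normal} reduces to $\langle x_\alpha,g\rangle=\langle e_{\alpha|m},g\rangle$. The result follows because $\Phi$ separates points.
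\end{proof}

The last two lemmas are routine ultrapower arguments. We include their proofs in the exact form required.

\begin{Lem}\label{lift}
Let $Y$ be a Banach space such that $Y_\U$ has the metric approximation property, and let $S\subseteq Y_\U$ be countable. There are operators $L_k\colon Y_\U\to Y$ with $\|L_k\|\leq2$ such that $(L_k\eta)_\U=\eta$ for every $\eta\in S$.
\end{Lem}

\begin{proof}
We may suppose that $S=\{\eta_1,\eta_2,\ldots\}$. Fix representatives $\eta_i=(\eta_{i,k})_\U$. For each $r\in\N$, take a finite-rank contraction $Q_r$ on $Y_\U$ with $\|Q_r\eta_i-\eta_i\|<1/r$ for $i\leq r$.

Choosing representatives for a basis of $Q_r(Y_\U)$ gives linear maps $\Lambda_{r,k}\colon Q_r(Y_\U)\to Y$ with $(\Lambda_{r,k}\zeta)_\U=\zeta$ for all $\zeta\in Q_r(Y_\U)$. The unit ball of this space is compact, so $\lim_{k\to\U}\|\Lambda_{r,k}\|\leq1$. Hence the set
\[
V_r=\{k\geq r:\|\Lambda_{r,k}\|\leq2\text{ and }\|\Lambda_{r,k}Q_r\eta_i-\eta_{i,k}\|<1/r\text{ for all }i\leq r\}
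\]
belongs to $\U$. Put $L_k=\Lambda_{r,k}Q_r$, where $r$ is the largest index with $k\in V_r$, and put $L_k=0$ if there is no such index. For $i\leq r$ and $k\in V_r$ we then have $\|L_k\eta_i-\eta_{i,k}\|<1/r$, as required.
\end{proof}

The next lemma is a form of Grothendieck's double limit criterion.

\begin{Lem}\label{double}
Let $Z$ be superreflexive, let $(c_{ij})_{i,j\in\N}$ be a scalar matrix, and let $C>0$. Suppose that for every $N\in\N$ we can write
\[
c_{ij}=\sum_{r=1}^\infty\theta_r\langle y_j^r,g_i^r\rangle\qquad(\text{for all }i,j\leq N),
\]
where $\theta_r\geq0$, $\sum_r\theta_r\leq C$, and the elements $y_j^r\in Z$ and $g_i^r\in Z^*$ have norm at most $C$. Then
\[
\lim_{i\to\U}\lim_{j\to\U}c_{ij}=\lim_{j\to\U}\lim_{i\to\U}c_{ij}.
\]
\end{Lem}

\begin{proof}
Given $N$ and $i,j\leq N$, put $y_{j,N}=(\theta_r^{1/2}y_j^r)_r\in\ell_2(Z)$ and $g_{i,N}=(\theta_r^{1/2}g_i^r)_r\in\ell_2(Z)^*$. For indices larger than $N$, let these elements be zero. All of them have norm at most $C^{3/2}$.

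The space $Y=(\ell_2(Z))_\U$ is reflexive by (U1) and (U2). The bounded sequences $y_j=(y_{j,N})_\U\in Y$ and $g_i=(g_{i,N})_\U\in Y^*$ satisfy $\langle y_j,g_i\rangle=c_{ij}$. Let $y$ and $g$ be their weak limits along $\U$. Both iterated limits equal $\langle y,g\rangle$.
\end{proof}

\section{Proof of the main results}

\subsection{The proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X$ be the module \eqref{module} associated with $E$ and $(\xi_m)$. We show that $\hd X\geq2$. Suppose that $\hd X\leq1$, and take $D$ from Lemma~\ref{splitting}. Note that conditions (1) and (3) give
\begin{equation}\label{orth}
a_n\cdot\xi_m=0\quad\text{and}\quad f_m\cdot a_n=0\qquad(\text{for }n\neq m).
\end{equation}

\smallskip\noindent\emph{Step 1: restriction to a branch.}
Apply Proposition~\ref{branch} to the operators $R_n=D(a_n,\cdot\,)$. Let $\alpha$ be the resulting branch, and put $x=x_\alpha$. Define linear maps
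\[
w_m\colon A\to W;\quad a\mapsto P_{\alpha|m}D(a,x).
\]
Evaluation at a node is a module map, and $x(\alpha|m)=\xi_m$. So \eqref{D2} and \eqref{D3} yield
\begin{align}
(\id\otimes\pi_E)w_m(a)&=0,\label{W1}\\
(\mu\otimes\id)w_m(a_m)&=a_m\otimes\xi_m-1\otimes\xi_m.\label{W2}
\end{align}
By \eqref{orth} we have $a_m\cdot x=e_{\alpha|m}$. For $n\neq m$, equation \eqref{D1} therefore reads
\[
0=D(a_na_m,x)=a_n\cdot D(a_m,x)+D(a_n,e_{\alpha|m}).
\]
Apply $P_{\alpha|m}$. By the choice of $\alpha$, the last term becomes $w_m(a_n)$. Hence
\begin{equation}\label{W3}
a_n\cdot w_m(a_m)=-w_m(a_n)\qquad(\text{for }n\neq m).
\end{equation}

\smallskip\noindent\emph{Step 2: functionals passing through the ultrapower.}
Let $Z=E_\U$. The algebra acts coordinatewise on $Z$ and on $Z^*=(E^*)_\U$. Put $f=(f_k)_\U\in Z^*$. By \eqref{orth}, $f\cdot a_n=0$ for every $n$.

For $k\in\N$ and operators $T\colon Z\to E$ and $J\colon E\to Z$, define $F[k,T,J]\in W^*$ by
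\[
F[k,T,J](u\otimes v\otimes y)=\langle u\cdot T(v\cdot Jy),f_k\rangle.
\]
Since $f_k\cdot a_k=f_k$, we have
\begin{equation}\label{absorb}
F[k,T,J](a_k\cdot w)=F[k,T,J](w)\qquad(\text{for all }w\in W).
\end{equation}

We construct integers $k_1<k_2<\cdots$ and operators $T_j\colon Z\to E$ and $J_j\colon E\to Z$ of norm at most $2$ such that, for every $j$ and every $i<j$,
\begin{align}
|\langle J_j\xi_{k_j},f\rangle-1|&<1/4,\label{R1}\\
\big|F[k_i,T_i,J_j]\big(w_{k_j}(a_{k_i})\big)\big|&<1/4,\label{R2}\\
\big|F[k_j,T_j,J_i]\big(w_{k_i}(a_{k_i})\big)+\langle J_i\xi_{k_i},f\rangle\big|&<1/4.\label{R3}
\end{align}

Suppose that $k_i$, $T_i$ and $J_i$ have been chosen for $i<j$. For each such $i$, fix expansions
\[
D(a_{k_i},x)=\sum_l u_{il}\otimes v_{il}\otimes z_{il},\qquad
w_{k_i}(a_{k_i})=\sum_l u'_{il}\otimes v'_{il}\otimes y_{il},
\]
where $z_{il}\in X$ and $y_{il}\in E$. Put
\[
g_{il}=T_i^*(f_{k_i}\cdot u_{il})\in Z^*,\qquad \eta_{il}=v'_{il}\cdot J_iy_{il}\in Z.
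\]
We use Lemma~\ref{lift} twice. It gives operators $L_k\colon Z^*\to E^*$ for the countable set consisting of $f$, the $g_{il}$ and the $g_{il}\cdot v_{il}$. It also gives operators $L'_k\colon Z\to E$ for the set of the $\eta_{il}$. By reflexivity, $L_k^*$ maps $E$ into $Z$. We compute three limits along $\U$.

First, $(L_kf)_\U=(f_k)_\U$, so
\begin{equation}\label{L1}
\lim_{k\to\U}\langle L_k^*\xi_k,f\rangle=\lim_{k\to\U}\langle\xi_k,L_kf\rangle=\lim_{k\to\U}\langle\xi_k,f_k\rangle=1.
\end{equation}

Second, fix $i<j$. Since $w_k(a_{k_i})=\sum_lu_{il}\otimes v_{il}\otimes z_{il}(\alpha|k)$, we have
\[
F[k_i,T_i,L_k^*]\big(w_k(a_{k_i})\big)=\sum_l\big\langle z_{il}(\alpha|k),L_k(g_{il}\cdot v_{il})\big\rangle.
\]
Applying the functional $u\otimes y\mapsto\langle u\cdot T_iL_k^*y,f_{k_i}\rangle$ to \eqref{W1}, with $m=k$ and $a=a_{k_i}$, gives
\[
0=\sum_l\big\langle z_{il}(\alpha|k),(L_kg_{il})\cdot v_{il}\big\rangle.
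\]
Subtracting, we obtain
\[
\big|F[k_i,T_i,L_k^*]\big(w_k(a_{k_i})\big)\big|\leq\sum_l\|z_{il}\|\,\big\|L_k(g_{il}\cdot v_{il})-(L_kg_{il})\cdot v_{il}\big\|.
\]
Each summand tends to zero along $\U$, because both sequences inside the last norm represent $g_{il}\cdot v_{il}$. Moreover, the summands are bounded by a constant multiple of $\|u_{il}\|\|v_{il}\|\|z_{il}\|$, so the series converges uniformly in $k$. Hence
\begin{equation}\label{L2}
\lim_{k\to\U}F[k_i,T_i,L_k^*]\big(w_k(a_{k_i})\big)=0.
\end{equation}

Third, again for $i<j$, uniform convergence and $(L'_k\eta_{il})_\U=\eta_{il}$ give
\[
\lim_{k\to\U}F[k,L'_k,J_i]\big(w_{k_i}(a_{k_i})\big)
=\sum_l\lim_{k\to\U}\langle u'_{il}\cdot L'_k\eta_{il},f_k\rangle
=\sum_l\langle u'_{il}v'_{il}\cdot J_iy_{il},f\rangle.
\]
The last sum is the value of the functional $b\otimes y\mapsto\langle b\cdot J_iy,f\rangle$ at $(\mu\otimes\id)w_{k_i}(a_{k_i})$. By \eqref{W2} and $f\cdot a_{k_i}=0$, we conclude that
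\begin{equation}\label{L3}
\lim_{k\to\U}F[k,L'_k,J_i]\big(w_{k_i}(a_{k_i})\big)=-\langle J_i\xi_{k_i},f\rangle.
\end{equation}

Only finitely many $i$ are involved. So there is an integer $k_j$, larger than its predecessors, at which all the expressions in \eqref{L1}--\eqref{L3} are at distance less than $1/4$ from their limits. Put $J_j=L_{k_j}^*$ and $T_j=L'_{k_j}$. Then \eqref{R1}--\eqref{R3} hold, and the construction is complete.

\smallskip\noindent\emph{Step 3: a triangular matrix.}
For $i,j\in\N$ put
\[
c_{ij}=F[k_i,T_i,J_j]\big(w_{k_j}(a_{k_j})\big).
\]
If $i<j$, then \eqref{absorb} and \eqref{W3} show that $c_{ij}=-F[k_i,T_i,J_j](w_{k_j}(a_{k_i}))$, so $|c_{ij}|<1/4$ by \eqref{R2}. If $i>j$, then \eqref{R3}, with the two indices interchanged, and \eqref{R1} give $|c_{ij}+1|<1/2$. Therefore
\begin{equation}\label{gap}
\Big|\lim_{i\to\U}\lim_{j\to\U}c_{ij}\Big|\leq\frac14
\qquad\text{and}\qquad
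\Big|\lim_{j\to\U}\lim_{i\to\U}c_{ij}\Big|\geq\frac12.
\end{equation}

On the other hand, fix $N\in\N$. For $\varepsilon\in\{-1,1\}^N$ let $b_\varepsilon=\sum_{n\leq N}\varepsilon_na_{k_n}$. By condition (2), there is a constant $C_0$, independent of $N$ and $\varepsilon$, such that we can write
\[
D(b_\varepsilon,x)=\sum_l\theta_{\varepsilon l}\,u_{\varepsilon l}\otimes v_{\varepsilon l}\otimes z_{\varepsilon l},
\]
where $\theta_{\varepsilon l}\geq0$, $\sum_l\theta_{\varepsilon l}\leq C_0$, and all the tensor factors have norm at most one. For $j\leq N$ we have $a_{k_j}=2^{-N}\sum_\varepsilon\varepsilon_jb_\varepsilon$. Hence, for $i,j\leq N$,
\[
c_{ij}=\sum_{\varepsilon,l}2^{-N}\theta_{\varepsilon l}\,
\Big\langle\varepsilon_j\,v_{\varepsilon l}\cdot J_j\big(z_{\varepsilon l}(\alpha|k_j)\big),\ T_i^*(f_{k_i}\cdot u_{\varepsilon l})\Big\rangle.
\]
The weights sum to at most $C_0$. The vectors on the left of the pairing do not depend on $i$, and the functionals on the right do not depend on $j$. Both are bounded independently of all the indices and of $N$. By Lemma~\ref{double}, the two iterated limits of $(c_{ij})$ coincide. This contradicts \eqref{gap}.
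\end{proof}

\begin{Rem}
The many branches in \eqref{module} cannot be replaced by a single one. For example, take $A=E=\ell_\infty/\mc J$ with $\mc J=0$ and let $A$ act on itself: the module $\ell_\infty$, which witnesses $\dg c_0\geq2$ in Helemskii's proof, is projective over $\ell_\infty$. In our argument, the abundance of branches is what gives \eqref{W3}.
\end{Rem}

\subsection{The proof of Theorem~\ref{cstar}}

\begin{proof}[Proof of Theorem~\ref{cstar}]
By Section~2.3, it suffices to verify the hypotheses of Theorem~\ref{main}.

(1) An infinite-dimensional $C^*$-algebra $A$ has an infinite-dimensional commutative $C^*$-subalgebra \cite[Section~4.6]{KR}. The spectrum of this subalgebra contains a sequence of pairwise disjoint non-empty open sets. Hence there are positive elements $a_n\in A$ of norm one with $a_na_m=0$ for $n\neq m$. Every finite sum $\sum\pm a_n$ has norm at most one.

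Choose states $\omega_n$ of $A$ with $\omega_n(a_n)=1$. Let $E$ be the Hilbert space direct sum of their GNS representations, with inner product $(\cdot\,|\,\cdot)$, and let $\xi_n\in E$ be the cyclic unit vector of $\omega_n$. Since $(a_n\cdot\xi_n\,|\,\xi_n)=1=\|a_n\|$, we have $a_n\cdot\xi_n=\xi_n$. Put $f_n=(\cdot\,|\,\xi_n)$. Then $\langle\xi_n,f_n\rangle=1$, and $f_n\cdot a_n=f_n$ because $a_n$ is self-adjoint. Finally, Hilbert spaces are superreflexive and have the uniform approximation property.

(2) Let $(\xi_n)$ be a normalised unconditional basis of $E$, with coordinate functionals $(f_n)$. Let $a_n\in\mc B(E)$ be the projection $y\mapsto\langle y,f_n\rangle\xi_n$. Conditions (1) and (3) of Theorem~\ref{main} are clear, and condition (2) is the unconditionality of the basis.
\end{proof}

\begin{Ex}
Case (2) applies to the following spaces:
\begin{enumerate}[label=(\alph*)]
\item $\ell_p$ and $L_p[0,1]$, where $1<p<\infty$, with the unit vector basis and the Haar basis respectively (see \cite{PR} for the uniform approximation property);
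\item reflexive Orlicz sequence spaces (see \cite{LT}).
\end{enumerate}
The proof also covers every closed subalgebra of $\mc B(E)$ which contains the projections $a_n$.
\end{Ex}

\subsection{The proof of Proposition~\ref{example}}

\begin{proof}[Proof of Proposition~\ref{example}]
Let $p$ be an orthogonal projection on $\ell_2$ with one-dimensional kernel, and put $q=I-p$. Let $V=p\mc B(\ell_2)q$ and $A=\mathbb Cp\oplus V\oplus\mathbb Cq$. Then $A$ is an infinite-dimensional closed subalgebra, with $Ap=\mathbb Cp$ and $Aq=V\oplus\mathbb Cq$. Recall that $A_+e\pt Y$ is projective for every idempotent $e\in A_+$ and every Banach space $Y$.

A Banach left $A$-module is the direct sum of a unital module and a module with zero action. The latter is projective, as we see by taking $e=1-I$. So let $X$ be unital, and consider the module map
\[
(Ap\pt pX)\oplus(Aq\pt qX)\to X
\]
given by the action. Its domain is projective, and $x\mapsto(p\otimes p\cdot x,\,q\otimes q\cdot x)$ is a bounded linear right inverse. Its kernel lies in $(Ap\pt pX)\oplus(V\pt qX)$, where $p$ acts as the identity and $V\oplus\mathbb Cq$ acts as zero. The kernel therefore has the form $Ap\pt Y$ and is projective. Hence $\dg A\leq1$.

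The quotient map $Aq\to Aq/V$ has no right inverse which is a module map, since $v(q+v')=v$ for all $v,v'\in V$. So the one-dimensional module $Aq/V$ is not projective, and $\dg A=1$.
\end{proof}

\begin{Rem}
Theorem~\ref{cstar} gives only a lower bound. We do not determine the exact value of $\dg\mc B(\ell_2)$. Superreflexivity is used both to identify the dual of the ultrapower and in Lemma~\ref{double}, so the argument does not cover $\mc B(\ell_1)$ or $\mc B(c_0)$.
\end{Rem}

\end{document}
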